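\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\newcommand{\deff}{d_{\mathrm{eff}}}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname*{Res}}
\begin{document}

\title{Universality in long-range interacting systems: beyond the effective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective dimension approach assumes that the rescaled exponents $1/(d\nu)$ and $\omega/d$ of a system with couplings $r^{-(d+\sigma)}$ depend on $d$ and $\sigma$ only through $\sigma/d$. Here we compute the dependence on $d$ that this assumption neglects. For $\mathrm{O}(N)$ models, and to all orders in the $\varepsilon$-expansion, we prove that the terms of order $d$ and $d^2$ vanish. Those of order $d^3$ and $d^4$ come from a single sunset term added to the local potential equation. Its strength $w(d)=\zeta(3)d^3/48+\dots$ is the same for every $N$ and $\sigma/d$. This yields a corrected correspondence for $\nu$, with no adjustable parameter, which is exact at two loops in every dimension. At higher orders it is an approximation, which we test against published results. It reduces the error of the three- and four-loop Ising coefficients by factors between $4$ and about $70$, and the error for the Ising chain at $\sigma=7/8$ from $21\%$ to less than $2\%$. We also show that the conjectured $97\%$ accuracy of the uncorrected approach does not extend to all $\mathrm{O}(N)$ models.
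\end{abstract}

\maketitle

\section{Introduction}

For local interactions, symmetry and dimension are enough to fix the exponents of a continuous phase transition. Long-range (LR) couplings $J(r)\sim r^{-(d+\sigma)}$ add a continuous parameter to this classification~\cite{Review}. In $\mathrm{O}(N)$ models one finds three regimes~\cite{FMN,Sak,Behan}:
\begin{enumerate}
\item mean-field exponents for $0<\sigma\le d/2$;
\item a line of interacting fixed points with $\eta=2-\sigma$ for $d/2<\sigma<\sigma^*=2-\eta_{\SR}$;
\item short-range (SR) behavior for $\sigma>\sigma^*$.
\end{enumerate}
We are concerned with the second regime and use the variables
\begin{equation}
\rho=\frac{\sigma}{d},\qquad \eb=2\rho-1,\qquad Y(d,\rho)=\frac{1}{d\nu}.
\end{equation}

The effective dimension approach~\cite{Banos,Angelini} estimates $Y$ from the quantity $Y_{\SR}(D)=1/[D\nu_{\SR}(D)]$ of a local model:
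\begin{equation}
Y(d,\rho)\approx Y_{\SR}(\deff),\qquad
\rho=\frac{2-\eta_{\SR}(\deff)}{\deff}.
\label{eq:old}
\end{equation}
This relation is known not to be exact~\cite{Angelini,Defenu,Behan,BGH}. Solfanelli and Defenu~\cite{SD} found that it nevertheless reproduces bootstrap data for the two-dimensional Ising model within $3\%$, and they argued that no $\mathrm{O}(N)$ model does worse. Their comparison measures the error, but provides no way to compute or remove it.

There has since been progress in two directions. Zheng~\cite{Zheng} extended the Ising $\varepsilon$-expansion from three loops~\cite{BGH} to eight in $d=1,2,3$. Borinsky~\cite{Borinsky} and Balduf and Panzer~\cite{BP}, building on Panzer's work on the Hepp bound~\cite{Panzer}, solved the ``tropical'' limit $d\to0$ at fixed $\rho$. Benedetti~\cite{Benedetti} showed that the local potential approximation (LPA) of the functional renormalization group (RG) becomes exact in this limit. Thus $Y$ is known at a fixed number of loops for finite $d$, and to all loops at $d=0$.

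In this work we determine the next four orders in $d$, to all loops. We prove that, for every $N\ge1$ and at each order in $\eb$,
\begin{equation}
Y(d,\rho)=Y_0(\rho)+w(d)\,Y_1(\rho)+\mathcal O(d^5),
\label{eq:main}
\end{equation}
where $Y_0$ is the LPA exponent and, with $\psi=\Gamma'/\Gamma$,
\begin{equation}
w(d)=1-\frac d6\Big[\psi(1)-2\psi\Big(\frac d4\Big)+\psi\Big(\frac d2\Big)\Big].
\label{eq:w}
\end{equation}
The function $Y_1$ follows from an explicit local flow equation. An expansion of the same form, with the same $w$, holds for $\omega/d$. Eliminating $Y_1$ with the help of the SR exponent leads to the corrected correspondence
\begin{equation}
Y(d,\rho)\approx Y_0(\rho)+\frac{w(d)}{w(\deff)}\big[Y_{\SR}(\deff)-Y_0(\rho)\big].
\label{eq:new}
\end{equation}

The two results have a different status. Equation~\eqref{eq:main} is a theorem about the coefficients of the $\varepsilon$-expansion. Equation~\eqref{eq:new} applies it at a dimension $\deff$ that is not small. We show that it is exact through order $\eb^2$, but beyond this order we test it rather than bound its error.

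Section~\ref{sec:statement} states the result precisely and derives Eq.~\eqref{eq:new}. The proof occupies Sec.~\ref{sec:graphs}, on Feynman integrals, and Sec.~\ref{sec:flow}, on the flow equation. Section~\ref{sec:tests} contains the comparison with published data.

\section{Effective dimension and the small-$d$ expansion}
\label{sec:statement}

We consider an $N$-component field with action
\begin{equation}
S=\int d^dx\Big[\tfrac12\varphi\cdot(-\partial^2)^{\sigma/2}\varphi+V(\varphi)\Big],
\label{eq:action}
\end{equation}
where $V=r\varphi^2/2+g_0(\varphi^2)^2$. The exponents are power series in $\eb$, whose coefficients are defined for noninteger $d$ by dimensional continuation. Our main result is the following.

\emph{Theorem.} Consider the flow of an $\mathrm{O}(N)$-invariant potential $v(\varphi)$,
\begin{align}
\partial_\tau v={}&\frac{v}{\rho}-\frac{1-\rho}{2\rho}\,\varphi\cdot\nabla v
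+\frac12\nabla^2v-\frac12|\nabla v|^2\notag\\
&+\rho^2\,w(d)\sum_{i,j,k}(\partial_i\partial_j\partial_k v)^2,
\label{eq:flow}
\end{align}
where all derivatives on the right act on $\varphi$. Let $\Lambda_1=1+\mathcal O(\eb)$ and $\Lambda_2=\mathcal O(\eb)$ be the two leading eigenvalues at its Wilson--Fisher fixed point, with additive constants in $v$ ignored. Then each coefficient of the $\eb$-expansions of $1/(d\nu)$ and $\omega/d$ for the model~\eqref{eq:action} is analytic at $d=0$, and coefficient by coefficient
\begin{equation}
\frac1{d\nu}=\rho\Lambda_1+\mathcal O(d^5),\qquad
\frac\omega d=-\rho\Lambda_2+\mathcal O(d^5).
\label{eq:thm}
\end{equation}

The first line of Eq.~\eqref{eq:flow} is the Wilson--Polchinski LPA in dimension $2/\rho$. It is also the continuous limit of the hierarchical model~\cite{Felder}, and it has the same exponents as the LPA with Litim's cutoff~\cite{Litim,Morris}.

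The dimension enters only through $w$. The identity $\psi(x)=\psi(1+x)-1/x$ turns Eq.~\eqref{eq:w} into a central second difference, so that
\begin{align}
w(d)&=-\frac{d^3}{96}\,\psi''\Big(1+\frac d4\Big)+\mathcal O(d^5)\notag\\
&=\frac{\zeta(3)}{48}d^3-\frac{\zeta(4)}{64}d^4+\mathcal O(d^5).
\label{eq:wsmall}
\end{align}
Since $w^2=\mathcal O(d^6)$, the theorem implies Eq.~\eqref{eq:main}, with $Y_0=\rho\Lambda_1$ and $Y_1=\rho\,\partial_w\Lambda_1$ evaluated at $w=0$. In integer dimensions
\begin{gather}
w(1)=0.014303,\qquad w(2)=0.075804,\notag\\
w(3)=0.184502,\qquad w(4)=1/3.
\end{gather}

Now compare two dimensions $d$ and $d'$ at the same $\rho$. At each order in $\eb$, the ratio $(Y-Y_0)/w$ is analytic in $d$ and equals $Y_1+\mathcal O(d^2)$. Therefore
\begin{align}
Y(d,\rho)={}&Y_0(\rho)+\frac{w(d)}{w(d')}\big[Y(d',\rho)-Y_0(\rho)\big]\notag\\
&+\mathcal O\big(d^3\,|d'^2-d^2|\big).
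\label{eq:two}
\end{align}
Simply equating $Y(d,\rho)$ and $Y(d',\rho)$ leaves the larger error $\mathcal O(|d'^3-d^3|)$.

In Sak's scenario the exponents are continuous at $\sigma^*$~\cite{Sak,Behan}, which means $Y(\deff,\rho)=Y_{\SR}(\deff)$. As observed in Ref.~\cite{Angelini}, Eq.~\eqref{eq:old} is thus the assumption that $Y$ does not depend on $d$. Setting $d'=\deff$ in Eq.~\eqref{eq:two} gives Eq.~\eqref{eq:new} instead. Both correspondences are exact at $\sigma=\sigma^*$, and at $N=\infty$, where $Y=1-\rho$. Only Eq.~\eqref{eq:new} is exact as $d\to0$.

The theorem fixes $w$ only up to $\mathcal O(d^5)$. We chose the form~\eqref{eq:w} because it makes Eq.~\eqref{eq:new} exact at two loops. Indeed, with $x=2-1/\rho$ and $\gamma^{-1}=Y/\rho$, the result of Fisher, Ma and Nickel~\cite{FMN} reads
\begin{align}
\gamma^{-1}={}&1-\frac{N+2}{N+8}\,x\notag\\
&-3[1-w(d)]\frac{(N+2)(7N+20)}{(N+8)^3}\,x^2+\mathcal O(x^3).
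\label{eq:FMN}
\end{align}
For the local model in $\deff=4-\epsilon$ one has, to second order~\cite{ZJ},
\begin{align}
\gamma_{\SR}^{-1}&=1-\frac{N+2}{2(N+8)}\epsilon-\frac{3(N+2)(N+3)}{(N+8)^3}\epsilon^2,\notag\\
\eta_{\SR}&=\frac{N+2}{2(N+8)^2}\epsilon^2.
\end{align}
The definition of $\deff$ gives $\epsilon/2=x+2(N+2)x^2/(N+8)^2+\mathcal O(x^3)$. After this substitution, $\gamma_{\SR}^{-1}$ equals Eq.~\eqref{eq:FMN} with $w=w(4)=1/3$. Because Eq.~\eqref{eq:FMN} is affine in $w$, Eq.~\eqref{eq:new} holds through order $\eb^2$ for all $N$ and all $0<d<4$. Equation~\eqref{eq:old} already fails at this order.

\section{Perturbative results to all loop orders}
\label{sec:graphs}

We set $a=\sigma/2$ and $\delta=d/2$. As in Ref.~\cite{BGH}, the infrared is regulated by the propagator $(p^2+\mu^2)^{-a}$ and the ultraviolet by analytic continuation. At zero external momenta every diagram is a vacuum integral. We therefore consider graphs without external legs, allowing multiple edges and self-loops.

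A subgraph $\gamma\subseteq G$ is a set of edges. We write $|\gamma|$ for their number, $h(\gamma)$ for the number of loops, and $G/\gamma$ for the graph with $\gamma$ contracted. Following Speer~\cite{Speer}, we give each edge its own exponent $a_e$ and define
\begin{equation}
\Omega_\gamma=\sum_{e\in\gamma}a_e-\delta\,h(\gamma),\qquad
\Omega_G=\Omega_\gamma+\Omega_{G/\gamma}.
\end{equation}
Functions of $(a_e,\delta)$ are always considered near the origin. The symbol $\mathcal O_k$ denotes a function that is $\mathcal O(s^k)$ when all these variables are multiplied by $s$. The normalized amplitude is
\begin{equation}
A_G=\Gamma(1+\delta)^{h(G)}\int_0^\infty\prod_{e}\frac{dt_e\,t_e^{a_e-1}e^{-t_e}}{\Gamma(1+a_e)}\;\mathcal U_G(t)^{-\delta},
\label{eq:A}
\end{equation}
where $\mathcal U_G$ is the first Symanzik polynomial. For $a_e=a$, the momentum integral of $G$ equals $\kappa^{h(G)}\mu^{-2\Omega_G}a^{|G|}A_G$, with $\kappa^{-1}=(4\pi)^\delta\Gamma(1+\delta)$.

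A \emph{block} is either a single edge (a bridge or a self-loop) or a connected graph without self-loops and cut vertices. The edges of any graph split uniquely into maximal blocks. A \emph{weight} $X$ assigns a meromorphic function $X_G$ to each graph, compatibly with isomorphisms, so that $X_\emptyset=1$ and $X_G$ is the product of its values on the maximal blocks. Since $\mathcal U_G$ factorizes in this way, $A$ is a weight. Weights form a group under the convolution
\begin{equation}
(X*X')_G=\sum_{\gamma\subseteq G}X_\gamma\,X'_{G/\gamma}.
\end{equation}
This structure is due to Schmitt~\cite{Schmitt}. Its use to separate poles from finite parts follows Connes and Kreimer~\cite{CK}.

\subsection{Poles of the amplitudes}

We call a weight $X$ \emph{factorizing} if $X_G$ has at most simple poles, located on the hyperplanes $\Omega_\gamma=0$ with $\emptyset\ne\gamma\subseteq G$, and
\begin{equation}
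\Res_{\Omega_\gamma=0}X_G=P_\gamma\,X_{G/\gamma},\qquad
P_\gamma=\Res_{\Omega_\gamma=0}X_\gamma .
\label{eq:res}
\end{equation}
Distinct subgraphs give distinct hyperplanes, because the $a_e$ are independent.

The weight $A$ is factorizing. This is a standard fact~\cite{Speer,Panzer}, and we recall the reason. In the Hepp sector $t_1\le\dots\le t_n$, put $t_k=x_kx_{k+1}\cdots x_n$ and let $\gamma_k$ consist of the first $k$ edges. The integrand becomes $\prod_kx_k^{\Omega_{\gamma_k}-1}$ times a smooth function that decays exponentially in $x_n$. The sector therefore contributes a holomorphic function divided by $\prod_k\Omega_{\gamma_k}$. The residue at $\Omega_\gamma=0$ comes from the sectors with $\gamma_{|\gamma|}=\gamma$, and is obtained by setting $x_{|\gamma|}=0$ in the smooth function. In this limit $\mathcal U_G$ reduces to $\mathcal U_\gamma\,\mathcal U_{G/\gamma}$. The sum over the orderings of $\gamma$ and of $G/\gamma$ then gives Eq.~\eqref{eq:res}.

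If $K$ is any holomorphic weight, then $M=A*K$ is factorizing with the same $P_\gamma$, because
\begin{equation}
\Res_{\Omega_\gamma=0}M_G=\sum_{\gamma'\supseteq\gamma}P_\gamma A_{\gamma'/\gamma}K_{G/\gamma'}=P_\gamma M_{G/\gamma}.
\end{equation}
We will see that $K$ is a change of renormalization scheme.

\subsection{A recursion with holomorphic coefficients}

For such an $M$, define $c_G$ recursively by $c_\emptyset=0$ and
\begin{equation}
\Omega_GM_G=(M*c)_G=c_G+\sum_{\emptyset\ne\gamma\subsetneq G}M_\gamma\,c_{G/\gamma}.
\label{eq:rec}
\end{equation}
These coefficients have two properties.

First, $c_G=0$ unless $G$ is a block. Suppose that the maximal blocks of $G$ can be split into two nonempty groups $G_1$ and $G_2$. Since $c=M^{-1}*(\Omega M)$ and $\Omega$ is additive,
\begin{equation}
c_G=c_{G_1}(M^{-1}*M)_{G_2}+(M^{-1}*M)_{G_1}c_{G_2}=0 .
\end{equation}

Second, $c_G$ is holomorphic. Assume this for smaller graphs. By Eq.~\eqref{eq:rec}, $c_G$ has at most simple poles and none on $\Omega_G=0$. Its residue on $\Omega_\gamma=0$, for $\gamma\subsetneq G$, is
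\begin{equation}
P_\gamma\big[\Omega_{G/\gamma}M_{G/\gamma}-(M*c)_{G/\gamma}\big]=0 .
\end{equation}

We now choose $K$ on blocks $B$, by induction on $|B|$. Let $\tilde c_B$ be the coefficient obtained with $K_B=0$. A nonzero $K_B$ adds $K_B$ to $M_B$ and $\Omega_BK_B$ to $c_B$, and leaves smaller graphs unchanged. Let $\pi_B$ be the projection $a_e\mapsto a_e-\Omega_B/|B|$, $\delta\mapsto\delta$ onto the hyperplane $\Omega_B=0$. The choice
\begin{equation}
K_B=\frac{\tilde c_B\circ\pi_B-\tilde c_B}{\Omega_B}
\end{equation}
is holomorphic and gives $c_B=c_B\circ\pi_B$. Thus $c_B$ is determined by its values on the hyperplane, where Eq.~\eqref{eq:rec} becomes
\begin{equation}
c_B=P_B-\sum_{\emptyset\ne\gamma\subsetneq B}M_\gamma\,c_{B/\gamma}.
\label{eq:c}
\end{equation}
Composition with $\pi_B$ preserves functions of $\delta$ alone, and it maps holomorphic $\mathcal O_k$ functions to $\mathcal O_k$ functions.

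At $\delta=0$ we have $A_G=\prod_e a_e^{-1}$. This weight satisfies Eq.~\eqref{eq:rec} with $c=1$ on single edges and $c=0$ otherwise. By induction every $K_B$ vanishes at $\delta=0$, and so does every $c_B$ with $|B|\ge2$. Hence
\begin{equation}
c_B=\mathcal O_1\qquad\text{for }|B|\ge2 .
\label{eq:O1}
\end{equation}
In the flow equation $c_B$ will be multiplied by $a^{|B|-1}$. Blocks with five or more edges therefore contribute only at order $d^5$, and a finite calculation remains.

\subsection{Blocks with at most four edges}

\emph{Single edges.} A bridge has $A=1/a_e$, and a self-loop has $A=\Gamma(1+\delta)\Gamma(a_e-\delta)/\Gamma(1+a_e)$. In both cases $P=1$, so that $c=1$ and $M=1/\Omega$.

\emph{Cycles.} Here $\mathcal U=\sum_et_e$ and the hyperplane is $\sum_ea_e=\delta$. Dirichlet's integral gives $P=\delta/\prod_ea_e$. Proper subgraphs are forests, and the quotients are shorter cycles. By induction, only the quotients with one edge contribute to the sum in Eq.~\eqref{eq:c}, which equals $\sum_ea_e/\prod_ea_e=P$. Hence $c=0$ on every cycle with at least two edges.

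\emph{Parallel edges.} Let $\Theta_n$ consist of two vertices joined by $n$ edges, and put $b_e=\delta-a_e$. Now $\mathcal U=(\prod_et_e)\sum_et_e^{-1}$ and the hyperplane is $\sum_eb_e=\delta$. Dirichlet's integral in the variables $1/t_e$ gives
\begin{equation}
P_{\Theta_n}=\frac{\delta}{\prod_eb_e}\exp\sum_ef(b_e),
\end{equation}
where
\begin{equation}
f(b)=\ln\frac{\Gamma(1+b)}{\Gamma(1+\delta-b)}+\Big(1-\frac{2b}\delta\Big)\ln\Gamma(1+\delta).
\end{equation}
This function is odd about $b=\delta/2$ and vanishes at $b=0$. Its Taylor series about $\delta/2$ therefore gives
\begin{equation}
f(b)=\tfrac13\psi''(1+\tfrac\delta2)\,b\,(b-\tfrac\delta2)(b-\delta)+\mathcal O_5 .
\end{equation}
On the hyperplane, Newton's identities give $\sum_eb_e(b_e-\delta/2)(b_e-\delta)=3s_3$, with $s_3=\sum_{i<j<k}b_ib_jb_k$. Consequently
\begin{equation}
P_{\Theta_n}=\frac{\delta+\lambda s_3+\mathcal O_6}{\prod_eb_e},\qquad
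\lambda=\delta\,\psi''\Big(1+\frac\delta2\Big).
\label{eq:Ptheta}
\end{equation}

\emph{The sunset.} For $\Theta_3$, the sum in Eq.~\eqref{eq:c} is homogeneous of degree $-2$. Terms of negative degree must cancel, because $c$ is holomorphic. Equation~\eqref{eq:Ptheta} then leaves
\begin{equation}
c_{\Theta_3}=\lambda+\mathcal O_3 .
\label{eq:ctheta}
\end{equation}
By Eq.~\eqref{eq:rec}, $M_\gamma$ is homogeneous of degree $-|\gamma|$ for all graphs with at most three edges, except that $M_{\Theta_3}$ contains the additional term $c_{\Theta_3}/\Omega_{\Theta_3}$.

\emph{Four edges.} Apart from the square there are two blocks. For both we drop the homogeneous terms of degree $-3$, which again must cancel.

The first is $\Theta_4$. Its quotient by a nonempty $\gamma$ is a block only when $\gamma$ is the sunset obtained by deleting one edge $e$, and then $\Omega_\gamma=b_e$. Hence
\begin{equation}
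c_{\Theta_4}=\frac{\lambda s_3}{b_1b_2b_3b_4}-\sum_e\frac{\lambda}{b_e}+\mathcal O_2=\mathcal O_2 .
\label{eq:c4a}
\end{equation}

The second is the triangle $\Xi$ with one doubled side. Let edges $1,2$ be parallel and edges $3,4$ be in series. Since $\mathcal U_\Xi$ depends on $t_3$ and $t_4$ only through their sum,
\begin{equation}
P_\Xi=\Big(\frac1{a_3}+\frac1{a_4}\Big)P_{\Theta_3}(a_1,a_2,a_3+a_4).
\end{equation}
No subgraph of $\Xi$ is a sunset, and $\Xi/\gamma$ is a sunset only for $\gamma=\{3\}$ and $\gamma=\{4\}$. Hence
\begin{equation}
c_\Xi=\Big(\frac1{a_3}+\frac1{a_4}\Big)\lambda-\frac\lambda{a_3}-\frac\lambda{a_4}+\mathcal O_2=\mathcal O_2 .
\label{eq:c4b}
\end{equation}

We finally set $a_e=a=\rho\delta$. Equations~\eqref{eq:wsmall}, \eqref{eq:O1}, \eqref{eq:ctheta}, \eqref{eq:c4a} and \eqref{eq:c4b} give
\begin{equation}
a^{|B|-1}c_B=
\begin{cases}
1,&|B|=1,\\
-12\rho^2w(d)+\mathcal O(d^5),&B=\Theta_3,\\
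\mathcal O(d^5),&\text{otherwise.}
\end{cases}
\label{eq:summary}
\end{equation}
All these coefficients are analytic in $(d,\rho)$ near $(0,1/2)$.

\section{Functional RG equation}
\label{sec:flow}

\subsection{Flow of the potential}

For a function $u(\varphi)$ and a connected graph $G$, let $G[u]$ be obtained by placing $u$ on each vertex and a contracted pair of field derivatives on each edge. Define
\begin{equation}
\mathcal T_X[u]=\sum_{G\ \mathrm{connected}}\frac{a^{|G|}X_G}{|\Aut G|}\,G[u],
\end{equation}
where the graph without edges contributes $u$. By the Leibniz rule, substituting $\mathcal T_X[u]$ into $G'[\,\cdot\,]$ replaces each vertex of $G'$ by a connected graph. This generates all pairs $(G,\gamma)$ with $G/\gamma=G'$, each with its symmetry factor. For a weight $X$ and any $X'$ we thus have
\begin{equation}
\mathcal T_{X'}\big[\mathcal T_X[u]\big]=\mathcal T_{X*X'}[u].
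\label{eq:comp}
\end{equation}
When $X'=c$, the term without edges is absent, since $c_\emptyset=0$.

We work with formal series in $g_0$ and $r$, so each order involves finitely many graphs. For the moment $\rho$ is irrational, so that no $\Omega_\gamma$ vanishes. The dimensionless bare interaction is
\begin{equation}
u_0(\varphi)=-\frac{V\big(\sqrt\kappa\,\mu^{(d-\sigma)/2}\varphi\big)}{\kappa\mu^d}.
\end{equation}
By the Feynman rules below Eq.~\eqref{eq:A}, $\mathcal T_A[u_0]$ generates the dimensionless connected amputated correlators at zero momentum. We introduce
\begin{equation}
u=\mathcal T_K\big[\mathcal T_A[u_0]\big]=\mathcal T_M[u_0].
\label{eq:u}
\end{equation}
Because $K$ is holomorphic, $\mathcal T_K$ and its inverse are regular at $\eb=0$. Neither depends on $\mu$.

Let $\tau=-\sigma\ln\mu$ and $\mathcal S=\rho^{-1}-(1-\rho)(2\rho)^{-1}\varphi\cdot\nabla$. Counting powers of $\mu$ at fixed $V$ gives
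\begin{equation}
\partial_\tau G[u_0]=\big(\mathcal S+\Omega_G/a\big)G[u_0].
\end{equation}
We insert this in Eq.~\eqref{eq:u}, and use $\Omega M=M*c$ together with Eq.~\eqref{eq:comp}. The result is the closed equation
\begin{equation}
\partial_\tau u=\mathcal F[u]\equiv\mathcal Su+\sum_{\text{blocks }B}\frac{a^{|B|-1}c_B}{|\Aut B|}\,B[u],
\label{eq:exact}
\end{equation}
which involves no truncation. The self-loop contributes $\nabla^2u/2$, the bridge contributes $|\nabla u|^2/2$, and $|\Aut\Theta_3|=12$. By Eq.~\eqref{eq:summary}, the potential $v=-u$ obeys Eq.~\eqref{eq:flow} up to terms whose coefficients are $\mathcal O(d^5)$.

\subsection{Critical exponents}

It remains to identify the exponents with eigenvalues of this flow. The linear part of $\mathcal F$ is $\mathcal S+\nabla^2/2$. On invariant polynomials it has eigenfunctions $p_n$ of degree $2n$, with eigenvalues
\begin{equation}
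\ell_n=\frac{1-n(1-\rho)}{\rho}=2-n+\mathcal O(\eb).
\end{equation}
We discard the constant $p_0$, which does not feed back into the flow.

At $r=0$, let $g$ be the $p_2$ component of $u$. Eliminating $g_0$, we write $u=U(g)$ and $\partial_\tau g=\beta(g)$. We also write $\partial_ru|_{r=0}=Z\,E(g)$, where $E$ has unit $p_1$ component, and $\partial_\tau\ln Z=\Lambda(g)$. Equation~\eqref{eq:exact} and its derivative with respect to $r$ give
\begin{equation}
\beta\,U'=\mathcal F[U],\qquad
\Lambda E+\beta E'=\mathcal F'[U]\,E .
\label{eq:curve}
\end{equation}

These equations determine $U$, $\beta$, $E$ and $\Lambda$ recursively in powers of $g$. At order $g^k$, the $p_2$ component of the first equation fixes $\beta$, and the $p_1$ component of the second fixes $\Lambda$. The other components fix $U$ and $E$, after division by $k\ell_2-\ell_n$ ($n\ne2$) and by $k\ell_2+\ell_1-\ell_n$ ($n\neq1$), respectively. At $\eb=0$ these denominators equal $n-2$ and $n-1$, and so do not vanish. All coefficients are therefore analytic at $\eb=0$, $d=0$.

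By Eq.~\eqref{eq:u}, the zero-momentum correlators, with or without one $\varphi^2$ insertion, are then finite at $\eb=0$ when expressed through $g$ and $Z$. Hence $g$ and $Z$ differ by a finite renormalization from the coupling and the mass renormalization of the usual zero-momentum scheme. Such a change does not affect the exponents, so
\begin{equation}
\nu^{-1}=\sigma\Lambda(g_*),\qquad \omega=-\sigma\beta'(g_*).
\end{equation}
Here $g_*=\mathcal O(\eb)$ is the nontrivial zero of $\beta$. It exists and is unique as a power series, because at $d=\eb=0$ the $g^2$ coefficient of $\beta$ is a nonzero multiple of $N+8$.

At $g_*$, Eq.~\eqref{eq:curve} says that $U(g_*)$ is a fixed point and that $\Lambda(g_*)$ is an eigenvalue. The $g$ derivative of the first equation says that $\beta'(g_*)$ is an eigenvalue as well. Finally, each step of the recursion is polynomial in the coefficients $a^{|B|-1}c_B$. Changing these by $\mathcal O(d^5)$ changes each order of the exponents by $\mathcal O(d^5)$. This proves the theorem.

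First-order perturbation theory in $w$ now gives $Y_1$ in terms of LPA data. Let $v_*$ be the LPA fixed point and $\mathcal L=\mathcal S+\nabla^2/2-\nabla v_*\cdot\nabla$ its stability operator. This operator is symmetric for the scalar product with measure $\exp[-(1-\rho)\varphi^2/(2\rho)-2v_*]\,d^N\varphi$. If $\chi$ is its normalized thermal eigenfunction, then
\begin{gather}
Y_1=\rho^3\big\langle\chi,\;2\,\partial_{ijk}v_*\,\partial_{ijk}\chi-\nabla v_1\cdot\nabla\chi\big\rangle,\notag\\
\mathcal Lv_1=-\partial_{ijk}v_*\,\partial_{ijk}v_*,
\label{eq:Y1}
\end{gather}
with repeated indices summed.

\section{Comparison with published results}
\label{sec:tests}

All numbers in this section are either quoted from the literature or obtained by direct evaluation of the formulas shown.

\subsection{Checks of the small-$d$ expansion}

The tetrahedron was not used in Sec.~\ref{sec:graphs}, so it provides an independent check. At $a_e=a=d/4$, its residue follows from Eq.~\eqref{eq:rec}. Removing one edge at a time gives the Hepp bound $84/a^5$~\cite{Panzer}. A sunset quotient can arise in two ways. Contracting one of the four triangles contributes $4\times3\lambda/a^3$. Deleting one of the six edges, and then contracting one of four pairs of edges, contributes $24\lambda/a^3$. For the coefficient $\alpha_{I_4}=a^3P/4$ of Ref.~\cite{BGH} we obtain
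\begin{equation}
\alpha_{I_4}=\frac{336}{d^2}\Big[1+\frac{3d^3}{224}\psi''\Big(1+\frac d4\Big)+\mathcal O(d^5)\Big].
\end{equation}
For $d=1,2,3$ this gives $330.03$, $76.54$ and $29.75$. The values in the addendum to Ref.~\cite{BGH} are $330.01$, $76.63$ and $30.10$. The tropical limit alone gives $336$, $84$ and $37.33$.

Next we solve Eq.~\eqref{eq:flow} for $N=1$. Put $z=\varphi\sqrt{(1-\rho)/\rho}$ and $2+\xi=1/(1-\rho)$, and rescale $\tau$ so that the Hermite polynomial $\mathrm{He}_n(z)$ has Gaussian eigenvalue $2+\xi-n/2$. The nonlinear terms define a bilinear form, which sends $(\mathrm{He}_m,\mathrm{He}_n)$ to
\begin{equation}
-\frac12\sum_j j\,q_j\,j!\binom mj\binom nj\mathrm{He}_{m+n-2j},
\end{equation}
where $q_j=1-2(1-\rho)^2w\,(j-1)(j-2)$. Let $\hat g/72$ be the coefficient of $\mathrm{He}_4$ at the fixed point. To third order only $\mathrm{He}_2,\dots,\mathrm{He}_8$ are needed, and one finds
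\begin{align}
\xi&=\hat g-2q_3\hat g^2+\big(\tfrac{77}9q_3+\tfrac{10}3q_4\big)\hat g^3,\notag\\
\frac{Y}{1-\rho}&=1+\xi-\frac{\hat g}3+\frac{q_3}3\hat g^2-\big(\tfrac{26}{27}q_3+\tfrac59q_4\big)\hat g^3 .
\end{align}
Eliminating $\hat g$, and carrying the case $w=0$ one order further, gives
\begin{align}
Y_0&=\frac12+\frac\eb6-\frac23\eb^2+\frac{34}9\eb^3-\frac{1262}{27}\eb^4+\dots,\notag\\
Y_1&=\frac23\eb^2-\frac{38}9\eb^3+\dots
\label{eq:series}
\end{align}
The $\eb^2$ term reproduces Eq.~\eqref{eq:FMN}. In $d=1$ the $\eb^3$ coefficient of $Y_0+wY_1$ is $3.717$. The exact value is $3.720$~\cite{BGH}, and the LPA value is $3.778$.

\subsection{Accuracy of the corrected correspondence}

\begin{table}
\caption{The effective dimension estimate~\eqref{eq:old} and the corrected estimate~\eqref{eq:new} for $Y=1/(d\nu)$. The first three groups are expansion coefficients. All rows refer to $N=1$ except the $1/N$ rows. The last two rows use the approximate inputs described in the text.}
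\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Quantity&$d$&Reference&Eq.~\eqref{eq:old}&Eq.~\eqref{eq:new}\\
\hline
$\eb^3$&1&$3.720$&$2.405$&$3.738$\\
&2&$3.499$&$2.405$&$3.567$\\
&3&$3.182$&$2.405$&$3.264$\\
$\eb^4$&1&$-45.42$&$-23.77$&$-45.86$\\
&2&$-40.39$&$-23.77$&$-42.07$\\
&3&$-33.16$&$-23.77$&$-35.36$\\
$1/N$, $\rho=2/3$&1&$0.251576$&$0.270190$&$0.251565$\\
&2&$0.258292$&$0.270190$&$0.258295$\\
$Y$, $\rho=7/8$&1&$0.4124(13)$&$0.5$&$0.406$\\
$\partial_\rho Y$ at $\sigma^*$&3&$0.137$&$0.08$&$0.14$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects four tests of Eq.~\eqref{eq:new}. None of the reference values entered its construction.

\emph{Three and four loops.} If $\Delta_{\mathcal E}=d-1/\nu=\sum_nC_n(d)(2\sigma-d)^n$, the $\eb^n$ coefficient of $Y$ is $-d^{n-1}C_n(d)$. We take $C_3$ and $C_4$ from Refs.~\cite{BGH,Zheng}. The SR series are~\cite{KP}
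\begin{align}
\nu_{\SR}^{-1}&=2-\tfrac13\epsilon-\tfrac{19}{162}\epsilon^2+0.12453\epsilon^3-0.30685\epsilon^4,\notag\\
\eta_{\SR}&=\tfrac1{54}\epsilon^2+\tfrac{109}{5832}\epsilon^3-0.0083288\epsilon^4 .
\end{align}
Together with Eq.~\eqref{eq:series}, they give to fourth order
\begin{gather}
Y_{\SR}=\tfrac12+\tfrac16\eb-\tfrac49\eb^2+2.405\eb^3-23.77\eb^4,\notag\\
\frac{Y_{\SR}-Y_0}{w(\deff)}=\tfrac23\eb^2-2.785\eb^3+61.68\eb^4 .
\end{gather}
In $d=2$, the case studied in Ref.~\cite{SD}, the error drops by a factor of about $16$ at three loops and $10$ at four loops.

\emph{Large $N$.} To first order, $\nu^{-1}=d-\sigma+F_1(1-2F_2)/N$, with~\cite{FMN,GK}
\begin{align}
F_1&=\frac{4\,\Gamma(\frac\sigma2)^2\,\Gamma(d-\sigma)}{\Gamma(\frac d2)\Gamma(\frac{d-\sigma}2)^2\,\Gamma(\sigma-\frac d2)},\notag\\
F_2&=\frac{\Gamma(\frac\sigma2)\Gamma(d-\sigma)\Gamma(\frac d2-\sigma)\Gamma(\frac{3\sigma-d}2)}{\Gamma(\sigma)\Gamma(\frac{d-\sigma}2)\Gamma(\sigma-\frac d2)\Gamma(d-\frac{3\sigma}2)} .
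\label{eq:largeN}
\end{align}
At $\rho=2/3$ one has $\deff\to3$ and $F_2=0$. The $1/N$ coefficient of $Y$ is then $4\Gamma(d/3)^3/[d\,\Gamma(d/2)\Gamma(d/6)^3]$. It equals $1/4$ at $d=0$ and takes the SR value $8/(3\pi^2)$ at $d=3$. From these two values, Eq.~\eqref{eq:new} reproduces $d=1$ and $d=2$ to about $10^{-5}$. The errors of Eq.~\eqref{eq:old} are more than a thousand times larger.

\emph{The Ising chain at $\deff=2$.} For $d=1$ and $\sigma=7/8$, Eq.~\eqref{eq:old} gives $Y=1/2$. Angelini, Parisi and Ricci-Tersenghi measured $0.4124(13)$ and noted the disagreement~\cite{Angelini}. They also found $0.3841(9)$ for Dyson's hierarchical model. We use this number for $Y_0$, since the two exponents are known to be very close~\cite{Pagni}. Equation~\eqref{eq:new} gives
\begin{equation}
Y\approx0.3841+0.1887\,(0.5-0.3841)=0.406 .
\end{equation}
The deviation from the Monte Carlo value falls from $21\%$ to $1.6\%$.

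\emph{The slope at the crossover in $d=3$.} Conformal perturbation theory gives $\Delta_{\mathcal E}\approx1.4126+0.2732\,(\sigma^*-\sigma)/2$~\cite{Behan,Zheng}, that is, $\partial_\rho Y=0.137$. Equation~\eqref{eq:new} predicts
\begin{equation}
\partial_\rho Y=\frac{dY_{\SR}}{d\rho}-(Y_{\SR}-Y_0)\frac{w'(3)}{w(3)}\frac{d\,\deff}{d\rho},
\end{equation}
with $w'(3)/w(3)=0.704$. Equation~\eqref{eq:old} keeps only the first term.

The bootstrap dimensions of the spin and energy operators are $(0.6339,1.5464)$ at $D=3.25$ and $(0.4075,1.2887)$ at $D=2.75$~\cite{CMO}. Finite differences give $dY_{\SR}/d\rho\approx0.077$ and $d\,\deff/d\rho\approx-5.3$. For $Y_0$ at $\rho=0.655$ we take the nearby value $Y_0(2/3)=1/(3\times0.64956)$~\cite{Litim}, so that $Y_{\SR}-Y_0\approx0.016$. The slope rises from $0.08$ to $0.14$. These rough inputs determine it only to about $0.01$.

In $d=2$ at $\deff=3$, the same inputs give $\nu^{-1}\approx1.04$ in place of $1.058$. This shift of about $2\%$ is of the size of the mismatch reported in Ref.~\cite{SD}.

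\subsection{Dependence on $N$}

The Ising model is not the least favorable case for Eq.~\eqref{eq:old}. By Eq.~\eqref{eq:FMN}, the leading error near $\sigma=d/2$ is proportional to $(N+2)(7N+20)/(N+8)^3$. This factor is $0.111$ for $N=1$ and grows to $0.186$ at $N=9$.

The error is much larger near $\rho=1$. For $N\ge3$ and $d<2$, the LR nonlinear sigma model gives $\nu^{-1}\simeq d-\sigma$, that is, $Y\simeq1-\rho$~\cite{Kosterlitz,BZL}. The standard expansion of the local model near two dimensions gives $\nu_{\SR}^{-1}\simeq D-2$ and $\eta_{\SR}\simeq(D-2)/(N-2)$~\cite{ZJ}. Hence $1-\rho\simeq(\deff-2)(N-1)/[2(N-2)]$, and
\begin{equation}
\lim_{\rho\to1}\frac{Y_{\SR}(\deff)}{Y(d,\rho)}=\frac{N-2}{N-1},\qquad d<2 .
\end{equation}
The ratio is $1/2$ for the Heisenberg chain and stays below $0.97$ for $3\le N\le34$, contrary to the expectation of Ref.~\cite{SD}. Since $Y_0\simeq1-\rho$ as well, Eq.~\eqref{eq:new} multiplies this error in $d=1$ by $w(1)/w(2)\approx0.19$.

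The correction does not help everywhere. For $d=2$ and $\sigma\to2$, Eq.~\eqref{eq:largeN} gives $Y\simeq(1-\rho)[1-1/(2N)]$. There $w(d)/w(\deff)\to1$, and both correspondences give $(1-\rho)(1-1/N)$. Nor should Eq.~\eqref{eq:new} be expected to reproduce the square-root singularity of the Ising chain at $\sigma\to1$~\cite{Kosterlitz}.

\section{Conclusion}

We have computed the leading error of the effective dimension approach, in an expansion in $d$ and to all loop orders.

First, we proved that at fixed $\sigma/d$ the rescaled exponents start to depend on the dimension only at order $d^3$. Through order $d^4$ they are those of the local equation~\eqref{eq:flow}. This gives an analytic reason for the success of both the effective dimension and the LPA in LR systems: the leading effect that they neglect is proportional to $w(d)$, which is below $0.08$ for $d\le2$.

Second, the factorized form of this term led to the corrected correspondence~\eqref{eq:new}. It needs only the SR and LPA exponents and is exact at two loops. In every entry of Table~\ref{tab} it is at least four times more accurate than the original relation.

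We have not obtained a uniform error bound at finite $d$, and the limit $\rho\to1$ shows that a uniform gain in relative accuracy is not possible. A natural next step is to evaluate Eq.~\eqref{eq:Y1} on the numerical LPA fixed point, which would give estimates that need no SR input. Higher orders in $d$ follow from Eqs.~\eqref{eq:c} and \eqref{eq:exact}, where order $d^n$ requires only blocks with at most $n$ edges.

\end{document}
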